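# Moderate Deviations of Every Order for Steady-State Diffusion Approximations in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the relative error of steady-state diffusion approximations for Markov chains on a $d$-dimensional lattice whose transition rates are only Lipschitz. For every $m$ we construct a diffusion that has the drift of the chain and uses its first $m+1$ jump moments. In a system of size $R$, it approximates every event of probability $\exp(-o(R^{m/(m+2)}))$ with vanishing relative error, and this range is optimal. For $m\ge 2$ the total variation error is $O(1/R)$. The moderate-deviations theorem of Braverman, Dai and Fang for the Erlang-C model follows in a sharper form, with matching lower bounds. The proof uses Stein's method with the Poisson equation of the chain.

## 1. Introduction

We prove Cramér-type bounds for high-order diffusion approximations of stationary distributions. The bounds hold in any dimension, for all events at once, and for rates with kinks, such as those of many-server queues.

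Our starting point is Theorem 3 of Braverman, Dai and Fang (2024), henceforth BDF. Take an $M/M/n$ queue with offered load $R$ and $n=R+\beta\sqrt R$ servers. Let $W$ be its stationary customer count, centered at $R$ and divided by $\sqrt R$. Let $Y_1$ have the stationary law of the diffusion that matches the first two jump moments in every state. BDF bound the relative errors of $\mathbb P(Y_1\ge z)$ and $\mathbb P(Y_1\le -z)$ by, respectively,

$$
C\Big(\frac1{\sqrt R}+\frac zR\Big)\quad(0<z\le cR),\qquad C\Big(\frac{1+z}{\sqrt R}+\frac{z^4}R\Big)\quad(0<z\le cR^{1/4}).\tag{1}
$$

They call $Y_1$ the $v_1$ approximation. For one-dimensional chains they also derive $v_2$ and $v_3$ approximations, which use more moments and are supported by numerical evidence. They leave open both error bounds for these approximations and the extension to several dimensions.

We address both questions for continuous-time lattice chains with bounded jumps, Lipschitz rates and a Lyapunov function. Write $\hat Y$ for the lattice point nearest to $Y$, and measure the rarity of an event $A$ by

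$$\Lambda=\Lambda(A)=1+\log\frac1{\mathbb P(W\in A)}.$$

For each $m\ge1$ we construct a $v_m$ approximation $Y_m$ such that

$$
\left|\frac{\mathbb P(\hat Y_m\in A)}{\mathbb P(W\in A)}-1\right|\le C\Lambda\left[\Big(\frac\Lambda R\Big)^{m/2}+\frac{\Lambda\wedge\log R}{R}\right]\quad\text{whenever }\Lambda\le cR^{m/(m+2)}.\tag{2}
$$

For $m=2$ the right-hand side is of order $\Lambda^2/R$. If the third jump moments vanish at the fluid equilibrium, as in the Erlang-C model, then $Y_1$ already attains this bound.

For a Gaussian tail, $\Lambda$ is of order $z^2$. The range in (2) then reads $z\le cR^{m/(2m+4)}$, which gives $R^{1/6},R^{1/4},R^{3/10},\dots$, with exponent tending to $1/2$. No approximation based on $m+1$ moments can do better. For the Erlang-C model, rounding replaces $1/\sqrt R$ by $1/R$ in both bounds of (1).

The main step of the proof is a Stein factor bound in a weighted $\ell^s$ space with $s$ close to one. Its constant is of order $1/(s-1)$, and choosing $1/(s-1)=\Lambda$ turns an absolute error into a relative one.

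### 1.1. Literature Review

*Steady-state diffusion approximations.* Gurvich (2014) obtained errors of order $R^{-1/2}$ in several dimensions by combining Lyapunov functions with local elliptic estimates, two tools that we also use. See also Braverman and Dai (2017). For the Erlang-C model, Braverman (2017) proved the rate $1/R$ for smooth test functions and a version of the right-tail bound in (1). Janssen et al. (2011) expanded the Erlang-C formula directly.

*Stein's method and moderate deviations.* We follow the prelimit approach of Braverman (2022), which interpolates the solution of the chain's Poisson equation by splines. BDF suggest this route in their conclusion. Barbour et al. (2018) used the same Poisson equation for first-order total variation bounds when the rates are $C^2$.

Chen et al. (2013) derived moderate deviations from Stein identities. The idea of tuning an integrability exponent to the tail probability is taken from Fang and Koike (2023), who apply it to $p$-Wasserstein distances. Wang and Maguluri (2026) use such distances to get first-order Gaussian tail approximations for overloaded queues with abandonment.

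*Higher-order corrections.* Gast et al. (2019) expand expectations in mean-field models with smooth rates, and Chatterjee et al. (2026) treat $M/G/1$ sojourn times. Our construction is a mollified truncation of the Kramers–Moyal expansion. Such truncations are studied by asymptotic expansions in Grima et al. (2011) and Lunz (2021). Pawula (1967) showed that plain truncations beyond second order do not describe a Markov process. The mollification lets us realize ours as the stationary equation of a diffusion.

### 1.2. Notation and Organization of the Paper

We write $\delta=R^{-1/2}$, $\partial_l=l\cdot\nabla$, $M:M'=\sum_{i,j}M_{ij}M'_{ij}$, and $\phi_a=a^{-d}\phi(\cdot/a)$. The differences of $f$ are

$$D_lf(x)=\frac{f(x+\delta l)-f(x)}\delta,\qquad |Df|=\sum_i|D_{e_i}f|,\qquad|D^2f|=\sum_{i,j}|D_{e_i}D_{e_j}f|.$$

Positive constants $c,C$ may change between occurrences and never depend on $R$, on the event $A$, or on the exponents $q,s$ used below. Throughout, $R$ is sufficiently large.

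Section 2 constructs the approximations and states the main theorem. Sections 3 and 4 apply it to two queueing models. The proofs follow the conclusion.

## 2. Constructing the Diffusion Approximations

Fix a finite set $\mathcal J\subset\mathbb Z^d\setminus\{0\}$ and numbers $\lambda_l\ge0$, $l\in\mathcal J$. Assume that $\sum_l\lambda_ll=0$ and that $\{l:\lambda_l>0\}$ generates the group $\mathbb Z^d$. Let $\mathbb L$ be a translate of $\delta\mathbb Z^d$. The centered and scaled chain is irreducible on $\mathcal W\subset\mathbb L$ and has generator

$$
Gf(x)=R\sum_l\rho_l(x)\big(f(x+\delta l)-f(x)\big),\qquad\rho_l=\lambda_l+\delta r_l.
$$

The functions $r_l$ are defined on $\mathbb R^d$ and may depend on $R$. We use the same formula for $G$ outside $\mathcal W$. Put

$$b=\sum_lr_l\,l,\qquad v_0=\frac12\sum_l\lambda_l\,ll^{\mathsf T},\qquad\omega=1+\max_l|r_l|.$$

The following assumptions hold with a constant $K\ge1$ independent of $R$.

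**Assumption 1.** The state space $\mathcal W$ contains every lattice point with $\delta\omega\le1/K$. Each $r_l$ is $K$-Lipschitz, with $|r_l(0)|\le K$. Each $r_l$ is either multilinear on every lattice cell, or is $C^2$ with second derivatives bounded by $K$ outside a union of at most $K$ hyperplanes.

The last condition only concerns how the rates are extended between lattice points, since multilinear interpolation is always available.

**Assumption 2.** There is a function $U\ge0$ in $C^3(\mathbb R^d)$, with $U(0)$ and all second and third derivatives bounded by $K$, such that $|\nabla U|\le K\omega$, $\;|x|+\omega^2\le K(1+U)$, and

$$b\cdot\nabla U+v_0:\nabla^2U\le-\omega^2/K\qquad\text{for }|x|\ge K.$$

By Taylor expansion, $GU=b\cdot\nabla U+v_0:\nabla^2U+O(\delta\omega)$. Hence

$$GU\le-c\omega^2+C1_Q\quad\text{on }\mathbb L,\qquad Q=\mathbb L\cap[-K,K]^d.\tag{3}$$

The chain is therefore positive recurrent. Let $W$ have its stationary distribution $\pi$.

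### 2.1. The $v_m$ Approximations

All our diffusions have a generator of the form $L_v=b\cdot\nabla+v:\nabla^2$. Let

$$v_1=\frac12\sum_l\rho_l\,ll^{\mathsf T}\quad\text{on }\{\delta\omega\le1/K\},$$

extended to a $K\delta$-Lipschitz symmetric matrix function with eigenvalues in $[1/K,K]$. After enlarging $K$, one such extension is obtained by truncating each $\delta r_l$.

To improve on $v_1$, define the measure $\tau_l$ by $\tau_l*u(x)=\int_0^1(1-\theta)u(x-\theta\delta l)\,d\theta$. For any density $p$ and any $F\in C_c^2(\mathbb R^d)$, Taylor's formula gives

$$
\int p\,(G-L_v)F=\int H:\nabla^2F,\qquad H=\sum_lll^{\mathsf T}\,\tau_l*(\rho_lp)-vp.\tag{4}
$$

We want $H$ to be small when $p$ is the stationary density of $L_v$. Formally, convolution with $\tau_l$ equals $\sum_{k\ge0}(-\delta\partial_l)^k/(k+2)!$. We keep the first $m$ terms and mollify the derivatives, because neither $\rho_l$ nor $p$ is smooth.

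Fix a smooth $\phi$ supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,m-1$. For a large constant $\kappa\ge K$, let

$$\eta_l=\sum_{k=1}^{m-1}\frac{(-\delta\partial_l)^k\phi_{\kappa\delta}}{(k+2)!},\qquad\chi=(2-2\kappa\delta\omega)^+\wedge1.$$

We ask for a matrix function $v$ whose stationary density $p$ satisfies

$$
v=v_1+\frac\chi p\sum_lll^{\mathsf T}\,\eta_l*(\rho_lp).\tag{5}
$$

Under (5), the stationary equation $\nabla^2:(vp)=\nabla\cdot(bp)$ is linear in $p$. Apart from truncations at distance of order $\sqrt R$, the rates enter only through the moments $\sum_l\rho_ll^{\otimes k}$ with $1\le k\le m+1$.

Let $B_x$ be the ball with center $x$ and radius $1/\omega(x)$. Let $\mathcal K$ be the set of continuous symmetric matrix functions $\Xi\in W^{1,2d}_{\rm loc}$ such that, for every $x$,

$$|\Xi(x)|\le\epsilon,\qquad\frac1{|B_x|}\int_{B_x}|\nabla\Xi|^{2d}\le\omega(x)^{2d}.$$

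**Lemma 1.** *If $\epsilon$ is small and $\kappa$ is large, then $L_v$ has a unique stationary density for every $v\in v_1+\mathcal K$, and (5) has a solution in $v_1+\mathcal K$.*

We call any such solution $v_m$, and let $Y_m$ have its stationary density. For $m=1$ this is the $v_1$ defined above.

When $d=1$, let $a_3=\delta\sum_l\rho_ll^3$. The closed-form $v_2$ of BDF is

$$
v_1-\frac{b\,a_3}{6v_1}-\frac{v_1}6\Big(\frac{a_3}{v_1}\Big)'.\tag{6}
$$

It is what (5) gives for $m=2$ if one drops $\chi$ and the mollifier and inserts the density of $Y_1$ for $p$. We set the derivative to zero where it does not exist, and truncate (6) to $[1/(2K),2K]$.

### 2.2. The $v_m$ Approximation Error

Call the chain *balanced* if $\sum_l\lambda_ll^{\otimes3}=0$. This holds, for instance, if $\lambda_l=\lambda_{-l}$ for all $l$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. There are constants $c,C,R_0$, depending only on $\mathcal J,(\lambda_l),K,m,\phi$ and $\kappa$, such that the following holds for all $R\ge R_0$ and all $A\subset\mathbb L$.*

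*(a) Every $v_m$ approximation satisfies (2).*

*(b) If the chain is balanced, then $Y=Y_1$ satisfies*

$$\left|\frac{\mathbb P(\hat Y\in A)}{\mathbb P(W\in A)}-1\right|\le\frac{C\Lambda^2}R\quad\text{whenever }\Lambda\le c\sqrt R.\tag{7}$$

*(c) If $d=1$ and $v$ is given by (6), then (7) holds for $Y$ with density proportional to $v(x)^{-1}\exp\int_0^xb/v$.*

Either $A$ or its complement has probability at least $1/2$. Thus $d_{\rm TV}(W,\hat Y)\le C/R$ in parts (b) and (c), and in part (a) when $m\ge2$.

The next result shows that the range and the first term of (2) cannot be improved.

**Proposition 1.** *For every $m\ge1$ there are two one-dimensional chains satisfying Assumptions 1 and 2 that have the same first $m+1$ jump moments in every state and the following property. If $R\to\infty$ through the integers and $R^{(m-1)/(m+1)}\ll z^2\le R^{m/(m+2)}$, then their stationary variables satisfy*

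$$\left|\log\frac{\mathbb P(W>z)}{\mathbb P(W'>z)}\right|\asymp\Lambda\Big(\frac\Lambda R\Big)^{m/2},\qquad\text{where }\Lambda=\Lambda((z,\infty))\asymp z^2.$$

An approximation determined by these moments is the same for both chains. It therefore fails for at least one of them when $\Lambda\asymp R^{m/(m+2)}$. In particular, no fixed number of moments covers the whole range $\Lambda=o(R)$.

## 3. Erlang-C Model

Fix $\beta>0$, let $n=R+\beta\sqrt R$, and take the service rate to be one. Then $\lambda_{\pm1}=1$, $r_1=0$ and $r_{-1}(x)=x\wedge\beta$, so the chain is balanced. Assumption 2 holds for a smooth $U\ge0$ equal to $x^2$ on $(-\infty,-1]$ and to $x$ on $[1,\infty)$. As in BDF, take

$$v_1(x)=1+\tfrac\delta2\big((x\vee(-\sqrt R))\wedge\beta\big).$$

**Corollary 1.** *There are constants $c,C,z_0$ depending only on $\beta$ such that, for large $R$,*

$$\left|\frac{\mathbb P(\hat Y_1\ge z)}{\mathbb P(W\ge z)}-1\right|\le\frac{C(1+z)}R\quad(0\le z\le R),\qquad\left|\frac{\mathbb P(\hat Y_1\le-z)}{\mathbb P(W\le-z)}-1\right|\le\frac{C(1+z^4)}R\quad(0\le z\le cR^{1/4}).$$

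*For $z\ge z_0$ in these ranges, both inequalities also hold in reverse with $1/C$ in place of $C$.*

The density $p$ of $Y_1$ satisfies $|p'|\le C\omega p$. Removing the rounding therefore changes the two tail probabilities by factors $1+O(\delta)$ and $1+O(\delta(1+z))$, which recovers (1). Theorem 1(a) extends the left-tail range to $z\le cR^{m/(2m+4)}$ for $Y_m$.

## 4. Multiclass Priority Model

Consider $n=R+\beta\sqrt R$ servers and $d$ customer classes under preemptive priority, with class 1 served first. Class $i$ has arrival rate $R\alpha_i\mu_i$, service rate $\mu_i$ and abandonment rate $\theta_i$. All these parameters are positive, and $\sum_i\alpha_i=1$.

Let $x_i$ be the class-$i$ count, centered at $R\alpha_i$ and scaled by $\delta$. Put $y_0=0$ and

$$y_i(x)=\Big(x_1+\dots+x_i-\beta-\sqrt R\sum_{j>i}\alpha_j\Big)^+.$$

Then $\lambda_{\pm e_i}=\alpha_i\mu_i$, $r_{e_i}=0$, and

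$$r_{-e_i}(x)=\mu_ix_i+(\theta_i-\mu_i)\big(y_i(x)-y_{i-1}(x)\big).$$

This function is piecewise linear, depends only on $x_1,\dots,x_i$, and has slope $\mu_i$ or $\theta_i$ in $x_i$. Hence

$$x_ir_{-e_i}(x)\ge cx_i^2-C\Big(1+\sum_{j<i}x_j^2\Big).$$

For small $a>0$, the function $U=\sum_ia^ix_i^2$ thus satisfies $b\cdot\nabla U\le C-c|x|^2$. It follows that $\omega\asymp1+|x|$ and that both assumptions hold.

The chain is balanced. So the explicit diagonal matrix $v_1$ gives relative error $O(\Lambda^2/R)$ on every event with $\Lambda\le c\sqrt R$, despite the kink in the drift.

## 5. Conclusion

For Lipschitz lattice chains, each additional jump moment widens the range of relative accuracy by the largest possible amount, in any dimension. Several questions remain. Outside parts (b) and (c) of Theorem 1, the higher-order approximations are defined implicitly, and we prove existence but not uniqueness. We do not know whether the factor $\Lambda\wedge\log R$ in (2) is needed when $m\ge3$. Chains with unbounded jumps, including the hospital and AR(1) models of BDF, are not covered.

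# Accompanying Proofs

## EC.1. Companion for the General Model

We use two standard results.

**(F1)** (Bogachev et al. 2015, Chapters 1, 2 and 4.) Let $v$ be bounded, uniformly elliptic and locally $W^{1,2d}$, and let $b$ be locally bounded. Suppose $L_vV\le C_0-\Psi$, where $V\in C^2$, and $V,\Psi\ge0$ both tend to infinity. Then exactly one probability measure solves the stationary equation, and it is the stationary law of the diffusion. It has a positive continuous density $p\in W^{1,2d}_{\rm loc}$, and $\int\Psi p\le C_0$. On a ball $B$,

$$\sup_Bp+\|\nabla p\|_{L^{2d}(B)}\le C\inf_Bp.$$

Here $C$ depends only on $d$, the radius, the ellipticity constant, $\|v\|_{W^{1,2d}(2B)}$ and $\|b\|_{L^\infty(2B)}$.

**(F2)** (Mikhlin's theorem; Grafakos 2014, Theorem 6.2.7.) A Fourier multiplier with $|\partial^\alpha\mathfrak m(\xi)|\le C_0|\xi|^{-|\alpha|}$ for $|\alpha|\le d+1$ has norm at most $CC_0\max\{s,1/(s-1)\}$ on $L^s(\mathbb R^d)$, $1<s<\infty$. The same holds on $\ell^s(\mathbb Z^d)$ for periodic multipliers satisfying these bounds on $[-\pi,\pi]^d$. Indeed, the part near the origin transfers by Proposition 2.1 of Magyar et al. (2002), and the rest has a summable kernel.

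Since $\omega\ge1$ is Lipschitz and $|\nabla U|\le K\omega$, on any fixed dilate $aB_x$ the function $\omega$ changes by a bounded factor and $U$ by a bounded amount.

### EC.1.1. Proving Lemma 1

Let $v=v_1+\Xi$ with $\Xi\in\mathcal K$. Then $|v-v_0|\le C\delta\omega+\epsilon$. For small $\epsilon,t_0>0$, Assumption 2 gives

$$L_ve^{t_0U}\le\big(-c\omega^2+C1_{\{|x|\le K\}}\big)e^{t_0U}.\tag{8}$$

So (F1) provides the density $p$. After we rescale $B_x$ to the unit ball, the drift becomes $b/\omega(x)$, and the norms in (F1) are bounded uniformly. Thus, for every fixed $a$,

$$\int\omega^2e^{t_0U}p\le C,\qquad p\asymp p(x)\text{ on }aB_x,\qquad\Big(\frac1{|B_x|}\int_{aB_x}|\nabla p|^{2d}\Big)^{1/(2d)}\le C\omega(x)p(x).\tag{9}$$

The constants do not depend on $x$, $\Xi$ or $\kappa$.

Let $\mathcal T\Xi$ be the last term of (5). If $B_x$ meets the support of $\chi$, then $\kappa\delta\omega(x)\le C$. In that case $|\nabla\chi|\le C$, and the convolution involves only a fixed dilate of $B_x$, on which $|\rho_l|+|\nabla\rho_l|\le C$. Also $\|\eta_l\|_1\le C/\kappa$. The product rule, Young's inequality and (9) give

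$$|\mathcal T\Xi|\le\frac C\kappa,\qquad\Big(\frac1{|B_x|}\int_{B_x}|\nabla\mathcal T\Xi|^{2d}\Big)^{1/(2d)}\le\frac{C\omega(x)}\kappa.$$

Hence $\mathcal T$ maps $\mathcal K$ into itself for large $\kappa$.

The set $\mathcal K$ is convex. By Morrey's inequality and weak lower semicontinuity, it is compact under locally uniform convergence. If $\Xi_n\to\Xi$, then (9) shows that the densities $p_n$ are tight, locally bounded and locally equicontinuous. Every limit point solves the stationary equation for $\Xi$, so uniqueness gives $p_n\to p$ locally uniformly. Thus $\mathcal T$ is continuous, and the Schauder–Tychonoff theorem provides a fixed point. ∎

### EC.1.2. Proving Theorem 1

We state three lemmas, deduce the theorem, and then prove the lemmas. Let $v$, $p$ and $Y$ denote the approximation under study. In parts (b) and (c), use $m=2$ in the following definitions:

$$T=R^{m/(m+2)},\qquad S_a=\{U\le aT\},\qquad\varepsilon(q)=\Big(\frac qR\Big)^{m/2}+\frac{q\wedge\log R}R.$$

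Note that $(T/R)^{m/2}=1/T$, and that $\delta\omega\le C\sqrt{T/R}\to0$ on $S_3$. By Vitali's lemma, $S_2$ is covered by finitely many balls $B_j=B_{x_j}$, $x_j\in S_2$, whose dilates $4B_j$ have bounded overlap.

Let $\psi$ and $\psi^\circ$ be the $d$-fold products of the centered cubic and quadratic B-splines. They are the fourfold and threefold convolution powers of the indicator of $[-\frac12,\frac12]^d$. Define a probability distribution on $\mathbb L$ by

$$\tilde p(x)=\int p(y)\,\psi\Big(\frac{y-x}\delta\Big)dy.$$

For a scalar or matrix function $Z$, let

$$w_Z(x)=\frac1{\delta^dp(x)}\int_{x+[-2\delta,2\delta]^d}|Z|.$$

Call $Z$ *$k$-small* if, for all $x_0\in S_2$ and $q\ge2$,

$$\Big(\frac1{|\mathbb L\cap B_{x_0}|}\sum_{\mathbb L\cap B_{x_0}}w_Z^q\Big)^{1/q}\le C\Big((\delta\omega(x_0))^k+\delta^2(q\wedge\log R)\Big).$$

The first lemma collects everything we need to know about $p$.

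**Lemma 2.** *In each part of Theorem 1, the following hold.*

*(P1) The first two statements in (9).*

*(P2) $p(y)=p(x)\big(1+O(\delta\omega(x))\big)$ for $x\in S_3$ and $|y-x|=O(\delta)$.*

*(P3) The function $H$ in (4) is $m$-small, and $H^\circ=p-\psi^\circ_\delta*p$ is $2$-small.*

By (P1), $\tilde p\asymp\delta^dp$ on $S_3$ and $\tilde p\asymp\delta^d$ on $Q$. Moreover, both $\tilde p$ and the law of $\hat Y$ put mass at most $e^{-cT}$ outside $S_{1/2}$.

The second lemma says that $\tilde p$ is almost stationary for the chain. Write $[f]=|D^2f|+\omega|Df|$.

**Lemma 3.** *There is a function $0\le w\le C/T$, vanishing outside $S_2$, such that every $f:\mathbb L\to\mathbb R$ vanishing outside $S_1$ satisfies*

$$\Big|\sum\tilde p\,Gf\Big|\le\sum\tilde p\,w\,[f].\tag{10}$$

*For all $q\ge2$ and $A\subset\mathbb L$,*

$$\Big(\sum\tilde p\,\omega^2e^{t_0U/2}w^q\Big)^{1/q}\le C\varepsilon(q),\tag{11}$$

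$$|\mathbb P(\hat Y\in A)-\tilde p(A)|\le\frac{Cq}R\,\tilde p(A)^{1-1/q}+e^{-cT}.\tag{12}$$

The third lemma is the Stein factor bound. For $q\ge2$, put $s=q/(q-1)$. For $t\in(0,t_0/2]$, put $V=e^{tU}$ and

$$\|f\|=\Big(\sum\tilde p\,(\omega^2V)^{1-s}|f|^s\Big)^{1/s}.$$

**Lemma 4.** *There is a fixed $t$ for which the following holds whenever $2\le q\le cT$. If $f$ vanishes outside $S_1$ and zero is a median of its values on $Q$, then*

$$\|\omega^2f\|+\|[f]\|\le Cq\,\|Gf\|.$$

**Proof of Theorem 1.** Take $q=1+\Lambda$. Let $\sigma$ be the time at which the chain $X$ hits a fixed state of $Q$. The function

$$f_0(x)=\text{const}-\mathbb E_x\int_0^\sigma\big(1_A(X_u)-\pi(A)\big)\,du$$

solves $Gf_0=1_A-\pi(A)$ on $\mathcal W$. Choose the constant so that $f_0$ has median zero on $Q$, and let $M=\max_Q|f_0|$. By (3), the expected time to reach $Q$ from $x$ is at most $CU(x)$. The strong Markov property then gives $|f_0|\le M+CU$.

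Put $f=f_01_{S_1}$. The function $Gf-(1_A-\pi(A))$ vanishes on $S_{1/2}$ and is bounded by $CR(M+T)$ elsewhere. Powers of $R$ are absorbed by $e^{-cT}$, so

$$\|Gf\|\le\tilde p(A)^{1/s}+\pi(A)+(1+M)e^{-cT},$$

$$|\tilde p(A)-\pi(A)|\le\Big|\sum\tilde p\,Gf\Big|+(1+M)e^{-cT}.$$

Lemma 4 gives

$$M\le CR^{d/2}\|\omega^2f\|\le CR^{d/2}q\big(2+(1+M)e^{-cT}\big).$$

Hence $M\le R^C$. If the constant in the restriction $\Lambda\le cT$ is small enough, it follows that $(1+M)e^{-cT}\le\pi(A)/R$.

Since $(s-1)q=s$, Hölder's inequality and (10)–(11) give

$$\Big|\sum\tilde p\,Gf\Big|\le\Big(\sum\tilde p\,\omega^2Vw^q\Big)^{1/q}\|[f]\|\le C\varepsilon(q)\|[f]\|.$$

Applying Lemma 4 again yields

$$|\tilde p(A)-\pi(A)|\le Cq\,\varepsilon(q)\big(\tilde p(A)^{1-1/q}+\pi(A)\big).$$

Let $P=\tilde p(A)\vee\pi(A)$. By the choice of $q$,

$$\tilde p(A)^{1-1/q}\le P\,\pi(A)^{-1/q}\le eP.$$

Also $q\varepsilon(q)\le Cq/T$ is small, so $P\le2\pi(A)$. Therefore $|\tilde p(A)/\pi(A)-1|\le Cq\varepsilon(q)$. Finally, (12) lets us replace $\tilde p(A)$ by $\mathbb P(\hat Y\in A)$. ∎

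#### EC.1.2.1. Proof of Lemma 2

We first treat parts (a) and (b), where (P1) is contained in (9). In part (b), $\eta_l=0$.

**Step 1: freezing the coefficients.** Fix $x_0\in S_3$, and write $\omega=\omega(x_0)$ and $h=\delta\omega$. In the variable $y=\omega(x-x_0)$, put

$$u(y)=p(x)/p(x_0),\qquad\sigma_l(y)=\omega\big(r_l(x)-r_l(x_0)\big).$$

On $|y|\le10$, the function $u$ is bounded in $W^{1,2d}$, and $\sigma_l$ is bounded and Lipschitz. Let $\iota$ be the unit mass at the origin, and let $\nu_l$ be the measure $\frac12\iota+\eta_l$ in the variable $y$. It is supported in $|y|\le\kappa h$.

Near $x_0$ we have $\chi=1$ and $\rho_l=\rho_l(x_0)+h\omega^{-2}\sigma_l$. The stationary equation therefore becomes

$$\mathcal Au=\omega^{-2}\sum_l(1-h\,\partial_l\nu_l*)\,\partial_l(\sigma_lu),\qquad\mathcal Au:=\sum_l\rho_l(x_0)\,\partial_l^2\nu_l*u-\frac{b(x_0)}\omega\cdot\nabla u.$$

The Fourier transform of $\nu_l$ is $\frac12$ plus a fixed Schwartz function of $h\xi$ that is bounded by $C/\kappa$. For large $\kappa$ and $|\xi|\ge1$, the symbol of $\mathcal A$ thus satisfies, uniformly in $h$,

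$$|\mathcal A(\xi)|\ge c|\xi|^2,\qquad|\partial^\alpha\mathcal A(\xi)|\le C_\alpha|\xi|^{2-|\alpha|}.$$

Take $\vartheta\in C_c^\infty$ equal to one on the unit ball, and let $E$ be the operator with symbol $(1-\vartheta)/\mathcal A$. By (F2),

$$\|Eg\|_{W^{2,q}}\le Cq\|g\|_q,\qquad q\ge2.\tag{13}$$

Integration by parts shows that the kernel of $E$ is smooth away from the origin, with uniform bounds on its derivatives.

For $a\in\{2,6\}$, take a cutoff $\zeta$ equal to one on $|y|\le a+2$ and supported in $|y|\le a+3$. Let $g_l=\partial_l(\sigma_l\zeta u)$. The distribution

$$\mathcal A(\zeta u)-\omega^{-2}\sum_l(1-h\,\partial_l\nu_l*)g_l$$

vanishes on $|y|<a+1$. It is a sum of derivatives of order at most two of bounded functions with bounded support. Applying $E$, and noting that $1-E\mathcal A$ has a fixed smooth kernel, we get

$$u=u_0+\omega^{-2}\sum_l(1-h\,\partial_l\nu_l*)Eg_l\quad\text{on }|y|\le a,\tag{14}$$

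where every derivative of $u_0$ is bounded by a constant.

**Step 2: regularity.** Take $a=6$ and use (13) with $q=2d$. By Sobolev embedding, $u=u_1+hu_2$ on $|y|\le6$, with

$$\|u_1\|_{C^1}+\|u_2\|_{W^{1,2d}}+\|u_2\|_\infty\le C.$$

This proves (P2).

Now take $a=2$. The decomposition just obtained gives $g_l=g_l'+hg_l''$, where $g_l'$ is bounded with bounded support and $\|g_l''\|_{2d}\le C$. We claim the following.

(∗) *If a signed measure $\mu$ has bounded total variation, is supported within $O(\delta)$ of the origin, and annihilates polynomials of degree less than $k$, then $\mu*p$ is $k$-small.*

For $k=1$ this follows from (P2). For $k\ge2$, Taylor's formula in the variable $y$ gives

$$\|\mu*F\|_q+h\|\mu*\nabla F\|_q\le Ch^2\|\nabla^2F\|_q.$$

Since $h^2\omega^{-2}=\delta^2$, equations (13) and (14) show that on $|y|\le3/2$,

$$\mu*u=O(h^k)+\delta^2(F_1+hF_2),$$

where $\|F_1\|_q\le Cq$ for all $q\ge2$ and $\|F_2\|_{2d}\le C$.

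Average over the cubes of side $4h$ centered at lattice points. Each average of $h|F_2|$ is at most $Ch^{1/2}$. By Jensen's inequality, the averages of $|F_1|$ have $\ell^q$ mean at most $Cq$. Each of them is also at most $Ch^{-d/q'}q'$ for every $q'\ge2$. Taking $q'=\log R$ and using $h\ge\delta$ bounds this by $C\log R$. This proves (∗).

**Step 3: proof of (P3).** The statement about $H^\circ$ is (∗) with $\mu=\iota-\psi^\circ_\delta$. For $H$, let $\mu_l=\tau_l-\frac12\iota-\eta_l$. Since $\rho_l$ changes by $O(\delta^2)$ over distances $O(\delta)$, on $S_3$ we have

$$H=\sum_lll^{\mathsf T}\mu_l*(\rho_lp)=\sum_l\rho_l\,ll^{\mathsf T}\mu_l*p+O(\delta^2p).$$

In part (a), the moment conditions on $\phi$ imply that $\mu_l$ annihilates polynomials of degree less than $m$. So (∗) applies.

In part (b), $\mu_l$ has mass zero and first moment $\delta l/6$. By (P2),

$$H=\Big(\sum_l\lambda_lll^{\mathsf T}\mu_l\Big)*p+O(\delta^2\omega^2p).$$

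The measure in parentheses annihilates affine functions because the chain is balanced. So $H$ is $2$-small.

**Step 4: part (c).** Here $|v-v_0|\le C\delta\omega$, so (8) holds. Let $p=v^{-1}\exp\int_0^xb/v$ and $V_0=e^{t_0U}$. Integrate $(vpV_0')'=pL_vV_0$ between arbitrarily distant points $x_-<0<x_+$ with $V_0'(x_-)\le0\le V_0'(x_+)$. This gives $\int\omega^2V_0p\le C\int_{-K}^Kp$, which is the first statement of (P1) after normalization. The second follows from the formula for $p$.

Let $c_3=\sum_l\lambda_ll^3$. Near $S_3$, formula (6) gives $v=v_1-\delta c_3b/(6v_0)+O(\delta^2\omega^2)$. Consequently, for $|y-x|=O(\delta)$,

$$p(y)=p(x)\Big(1+(y-x)\frac{b(x)}{v_0}+O(\delta^2\omega^2)\Big).$$

This proves (P2) and $H^\circ=O(\delta^2\omega^2p)$. It also gives

$$\sum_ll^2\,\tau_l*(\rho_lp)=p\Big(v_1-\frac{\delta c_3b}{6v_0}+O(\delta^2\omega^2)\Big),$$

so $H=O(\delta^2\omega^2p)$. ∎

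#### EC.1.2.2. Proof of Lemma 3

Let $F(y)=\sum_xf(x)\psi((y-x)/\delta)$, which lies in $C_c^2$. The derivative of a B-spline is a difference of two B-splines of lower degree. Summation by parts therefore gives

$$|\nabla^2F(y)|\le C\sum_{x:\,|x-y|_\infty\le2\delta}|D^2f(x)|.$$

Since $\int pL_vF=0$, identity (4) implies

$$\Big|\int p\,GF\Big|\le C\sum\tilde p\,w_H|D^2f|.\tag{15}$$

The map $f\mapsto F$ commutes with lattice translations. Hence, by (P2),

$$
\begin{aligned}
\int p\,GF-\sum\tilde p\,Gf&=\sum_{l,x}D_lf(x)\int p(y)\big(r_l(y)-r_l(x)\big)\psi\Big(\frac{y-x}\delta\Big)dy\\
&=\sum_{l,x}\tilde p(x)D_lf(x)\big(\gamma_l(x)+O(\delta^2\omega(x))\big),
\end{aligned}\tag{16}
$$

where $\gamma_l(x)=\int(r_l(x+\delta y)-r_l(x))\psi(y)\,dy$. We claim that

$$\gamma_l=\delta^2\Big(g_0+\sum_iD_{e_i}g_i\Big)\quad\text{with }|g_0|,\dots,|g_d|\le C.\tag{17}$$

If $r_l$ is multilinear, symmetry shows that $\gamma_l$ is a fixed finite combination of the expressions $r_l(x+\delta k)-2r_l(x)+r_l(x-\delta k)$, $k\in\mathbb Z^d$. Each is $\delta^2D_k$ applied to a bounded function. Since $D_k$ is a finite combination of translates of the $D_{e_i}$, (17) follows.

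In the other case, $\gamma_l=O(\delta^2)$ except within $O(\delta)$ of the hyperplanes, where $\gamma_l=O(\delta)$. Split the exceptional part into one piece $\gamma$ for each hyperplane. Choose $i$ so that the unit normal has $i$th coordinate at least $d^{-1/2}$ in absolute value. Every lattice line in direction $e_i$ meets the support of $\gamma$ in $O(1)$ points. Thus $g(x)=\delta^{-1}\sum_{n\ge1}\gamma(x-n\delta e_i)$ is bounded, and $\gamma=\delta^2D_{e_i}g$. This proves (17).

Insert (17) in (16) and sum by parts. Since $|D\tilde p|\le C\omega\tilde p$ by (P2), the expression in (16) is at most $C\delta^2\sum\tilde p\,[f]$ in absolute value. Together with (15), this proves (10) with $w=C(w_H+\delta^2)1_{S_2}$. Letting $q\to\infty$ in (P3) gives $w\le C/T$.

The weight $\tilde p\,\omega^2e^{t_0U/2}$ changes by a bounded factor on each $B_j$. Also, $\omega^2\le K(1+U)$ implies

$$\omega^{mq}\le(Cq)^{mq/2}e^{t_0U/2}.$$

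Summing (P3) over the balls $B_j$ and using (P1) proves (11).

The same argument gives $(\sum_{S_2}\tilde p\,w_{H^\circ}^q)^{1/q}\le Cq/R$. The difference $\mathbb P(\hat Y=x)-\tilde p(x)$ is the integral of $H^\circ$ over $x+[-\delta/2,\delta/2]^d$. On $S_2$ it is therefore at most $C\tilde p(x)w_{H^\circ}(x)$ in absolute value. Hölder's inequality and the tail bound outside $S_2$ give (12). ∎

#### EC.1.2.3. Proof of Lemma 4

We prove the two inequalities

$$\|\omega^2f\|\le Cq\big(\|Gf\|+T^{-1}\|[f]\|\big),\tag{18}$$

$$\|[f]\|\le Cq\|Gf\|+C\|\omega^2f\|.\tag{19}$$

They imply the lemma when $q/T$ is small. It is essential that the last constant in (19) does not depend on $q$.

**Proof of (18).** We use a relative entropy identity of the type studied by Michel et al. (2005). Write $z^{\langle a\rangle}=\operatorname{sgn}(z)|z|^a$, and put

$$g=f/V,\qquad\varphi=g^{\langle s/2\rangle},\qquad\Phi=V|g|^s.$$

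Direct expansion gives, for all $x,y$,

$$\Phi(y)-\Phi(x)=s\,g(x)^{\langle s-1\rangle}\big(f(y)-f(x)\big)-(s-1)|g(x)|^s\big(V(y)-V(x)\big)+V(y)\,\mathcal B\big(g(x),g(y)\big),\tag{20}$$

where

$$\mathcal B(a,a')=|a'|^s-|a|^s-s\,a^{\langle s-1\rangle}(a'-a)=s(s-1)\int_a^{a'}(a'-z)|z|^{s-2}dz.$$

Uniformly in $s\in(1,2]$,

$$c(s-1)\big(\varphi(y)-\varphi(x)\big)^2\le\mathcal B\big(g(x),g(y)\big)\le C\big(\varphi(y)-\varphi(x)\big)^2.\tag{21}$$

To see this, let $a_*=|a|\vee|a'|$. The square $(a'^{\langle s/2\rangle}-a^{\langle s/2\rangle})^2$ is comparable to $(a'-a)^2a_*^{s-2}$. The lower bound follows from the integral formula. So does the upper bound when $|a'-a|\le a_*/2$. Otherwise use $\mathcal B\le Ca_*^s$.

By (3) and $|D_lU|\le C\omega$, for small $t$ we have, on $S_2$,

$$GV\le t(-c\omega^2+C1_Q)V,\qquad[V]\le Ct\omega^2V.$$

On $S_2$ we also have $\rho_l\ge\lambda_l/2$ at lattice points. Applying (20) and (21) to the differences that make up $G\Phi$ and $[\Phi]$ gives

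$$G\Phi\ge-2|g|^{s-1}|Gf|+(s-1)V\Big(t(c\omega^2-C1_Q)\varphi^2+c\sum_{l:\lambda_l>0}(D_l\varphi)^2\Big),$$

$$[\Phi]\le2|g|^{s-1}[f]+C(s-1)t\,\omega^2V\varphi^2+CV\sum_{y:\,|y-x|\le2\delta}|D\varphi(y)|^2.$$

Let

$$I=\sum\tilde p\,\omega^2V\varphi^2=\|\omega^2f\|^s,\qquad\mathcal D=\sum\tilde p\,V|D\varphi|^2.$$

Each $e_i$ is an integer combination of jumps with $\lambda_l>0$, and the weights at nearby points are comparable. Therefore

$$\mathcal D\le C\sum\tilde p\,V\sum_{l:\lambda_l>0}(D_l\varphi)^2.$$

Since $\varphi$ has median zero on $Q$, the Poincaré inequality on this cube gives $\sum_Q\tilde pV\varphi^2\le C\mathcal D$. Applying (10) to $\Phi$ now yields

$$(s-1)\big(ctI+(c-Ct)\mathcal D\big)\le2\sum\tilde p\,|g|^{s-1}\big(|Gf|+w[f]\big)+\frac CT\big((s-1)tI+\mathcal D\big).$$

The constants here do not depend on $t$. Fix $t$ so small that $c-Ct\ge c/2$. Because $s-1\ge1/q$ and $q/T$ is small, the last term can be absorbed on the left. Hölder's inequality then gives

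$$\|\omega^2f\|^s\le Cq\,\|\omega^2f\|^{s-1}\big(\|Gf\|+T^{-1}\|[f]\|\big),$$

which is (18).

**Proof of (19).** Write $G=G_0+\sum_lr_lD_l$, where $G_0=\delta^{-1}\sum_l\lambda_lD_l$. For $\Omega>0$, let $N=(\Omega^2-G_0)^{-1}$. On unweighted $\ell^s(\mathbb L)$,

$$\|D_{e_i}N\|_{s\to s}\le C/\Omega,\qquad\|D_{e_i}D_{e_k}N\|_{s\to s}\le Cq.\tag{22}$$

For the first bound, write $N=\int_0^\infty e^{-\Omega^2\theta}e^{\theta G_0}d\theta$. The walk generated by $G_0$ makes a Poisson number of jumps of type $l$ by time $\theta$, with mean $R\lambda_l\theta$. Shifting this Poisson law by one changes it by at most $C(R\lambda_l\theta)^{-1/2}$ in total variation. So $\|D_le^{\theta G_0}\|_{s\to s}\le C\theta^{-1/2}$ when $\lambda_l>0$, and these $l$ generate $\mathbb Z^d$. Integrate over $\theta$.

For the second bound, the multiplier is

$$\frac{(e^{\mathrm i\xi_i}-1)(e^{\mathrm i\xi_k}-1)}{\delta^2\Omega^2+\sum_l\lambda_l(1-e^{\mathrm il\cdot\xi})}.$$

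On $[-\pi,\pi]^d$ the denominator has real part at least $c|\xi|^2$. Its gradient is $O(|\xi|)$ because $\sum_l\lambda_ll=0$. Thus (F2) applies, uniformly in $\delta\Omega$.

Fix a ball $B_j$ and let $\omega_j=\omega(x_j)$. Take a smooth cutoff $\zeta$ equal to one on $2B_j$, supported in $3B_j$, with $|\nabla^k\zeta|\le C\omega_j^k$ for $k\le3$. Then

$$G_0(\zeta f)=\zeta\,Gf+Z,\qquad Z=f\,G_0\zeta+\sum_l(\lambda_lD_l\zeta-\zeta r_l)D_lf.$$

Write $\|\cdot\|_B$ for the unweighted $\ell^s$ norm on $\mathbb L\cap B$. Since $r_l$ is Lipschitz and $\sum_l\lambda_ll=0$,

$$\|DZ\|_{\mathbb L}\le C\big(\omega_j\|D^2f\|_{4B_j}+\omega_j^2\|Df\|_{4B_j}+\omega_j^3\|f\|_{4B_j}\big).$$

Take $\Omega=a\omega_j$ with $a\ge1$, and write

$$\zeta f=-N(\zeta\,Gf)+N(\Omega^2\zeta f-Z).$$

Apply two differences. For the first term, use the second bound in (22). For the second term, let one difference act on $\Omega^2\zeta f-Z$ and use the first bound. The result is

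$$\|D^2f\|_{B_j}\le Cq\|Gf\|_{4B_j}+\frac Ca\|D^2f\|_{4B_j}+Ca\big(\omega_j\|Df\|_{4B_j}+\omega_j^2\|f\|_{4B_j}\big).$$

The weight in $\|\cdot\|$ changes by a bounded factor on $4B_j$, uniformly in $s$. Sum the weighted $s$th powers over $j$, and fix $a$ large enough to absorb the second term. This gives

$$\|D^2f\|\le Cq\|Gf\|+C\|\omega Df\|+C\|\omega^2f\|.$$

Finally, fix a small $\theta>0$. Compare $D_{e_i}f$ with its average over $\lceil\theta/(\delta\omega_j)\rceil$ consecutive points in direction $e_i$. The average telescopes, so

$$\omega_j\|Df\|_{B_j}\le C\theta\|D^2f\|_{4B_j}+C\theta^{-1}\omega_j^2\|f\|_{4B_j}.$$

Summing over $j$ and taking $\theta$ small enough proves (19). ∎

### EC.1.3. Proving Proposition 1

Consider an infinite-server queue with unit service rate. Batches of size $j\in\{1,\dots,m+2\}$ arrive at rate $R\lambda_j$, where $\lambda_j>0$ and $\sum_jj\lambda_j=1$. Center the count at $R$. Then $\lambda_{-1}=1$, $r_{-1}(x)=x$ and $r_j=0$, and both assumptions hold with $U=x^2$.

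The Vandermonde matrix is invertible. We can therefore choose positive $\lambda_j'$ such that $\sum_j(\lambda_j-\lambda_j')j^k$ vanishes for $1\le k\le m+1$ but not for $k=m+2$. These rates define the second chain.

The stationary count has cumulant generating function $R\Gamma$, where

$$\frac{d\Gamma}{d\theta}=\sum_j\lambda_j\frac{e^{j\theta}-1}{1-e^{-\theta}}=\sum_j\lambda_j\sum_{i=1}^je^{i\theta}.$$

For integer $R$, the count is thus a sum of $R$ independent and identically distributed compound Poisson variables.

The two functions $\Gamma$ first differ at order $\theta^{m+2}$. So the means and variances agree, and the Legendre transforms at $1+y$ differ by $\gamma y^{m+2}(1+O(y))$ for some $\gamma\ne0$. Cramér's theorem (Petrov 1975, Chapter VIII) states that, for $0\le z=o(\sqrt R)$,

$$\mathbb P(W>z)=\mathbb P(\sigma\mathcal N>z)\exp\Big(\frac{z^2}{2\sigma^2}-R\,\Gamma^*(1+\delta z)\Big)\big(1+O(\delta(1+z))\big).$$

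Here $\mathcal N$ is standard normal, $\sigma^2=\Gamma''(0)$, and $\Gamma^*$ is the Legendre transform. It follows that

$$\left|\log\frac{\mathbb P(W>z)}{\mathbb P(W'>z)}\right|=|\gamma|\frac{z^{m+2}}{R^{m/2}}(1+o(1))+O\Big(\frac{1+z}{\sqrt R}\Big).$$

In the stated range the first term dominates and $\Lambda\asymp z^2$. ∎

## EC.2. Companion for the Erlang-C Model

**Proof of Corollary 1.** The balance equations are

$$\pi(x-\delta)=\big(1+\delta(x\wedge\beta)\big)\pi(x),\qquad x\in\mathcal W.$$

Multiplying them shows that $\pi(x)\asymp\delta$ on bounded sets. It also shows that $\pi(x)\le C\delta e^{-x^2/2}$ for $x\le0$, and that $\pi(x)\ge c\delta e^{-x^2}$ for $-\sqrt R/2\le x\le0$. Hence $\Lambda((-\infty,-z])\le C(1+z^2)$ for $0\le z\le\sqrt R/4$. Theorem 1(b) gives the left-tail upper bound, and the right-tail upper bound for $z\le\beta+\delta$.

Put

$$\ell(u)=\log(1+u)-\frac u{1+u/2}=\frac{u^3}{12}+O(u^4).$$

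Beyond $\beta$, the law of $W$ is geometric with ratio $1/(1+\delta\beta)$, and that of $Y_1$ is exponential with rate $\beta/(1+\delta\beta/2)$. For lattice points $z\ge\beta+\delta$, therefore,

$$\log\frac{\mathbb P(\hat Y_1\ge z)}{\mathbb P(W\ge z)}=O(R^{-1})+\frac{z-\beta-\delta}\delta\,\ell(\delta\beta)=O(R^{-1})+\frac{\beta^3z}{12R}\big(1+O(\delta)\big).$$

This proves both bounds for the right tail.

It remains to prove the lower bound for the left tail. On $(-\sqrt R,\beta)$, the density of $Y_1$ satisfies

$$(\log p)'(x)=-\frac{x+\delta/2}{1+\delta x/2}.$$

Let $J(x)=\log\big(\pi(x)/(\delta p(x))\big)$. For lattice points $x\in[-R^{1/3},0]$, the midpoint rule gives

$$J(x-\delta)-J(x)=\ell(\delta x)+O\big(\delta^3(1+|x|)\big),\qquad\mathbb P(\hat Y_1=x)=\delta p(x)\Big(1+O\Big(\frac{1+x^2}R\Big)\Big).$$

Summing the first relation, we find a number $J_0$ independent of $x$ such that

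$$\log\frac{\mathbb P(\hat Y_1=x)}{\pi(x)}=J_0+\frac{x^4}{48R}\big(1+o(1)\big)+O\Big(\frac{1+x^2}R\Big).$$

Theorem 1(b) with $A=\mathbb L\cap[-1,0]$ shows that $J_0=O(1/R)$. For a large constant $z_0$ and $z\ge z_0$, we thus have

$$\mathbb P(\hat Y_1=x)\ge e^{z^4/(50R)}\pi(x)\quad\text{on }\mathbb L\cap[-R^{1/3},-z].$$

Finally, $\mathbb P(W<-R^{1/3})\le e^{-cR^{2/3}}$, whereas $\mathbb P(W\le-z)\ge e^{-C\sqrt R}$. Summing over $x$ completes the proof. ∎
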